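# A one-page proof of the Bukh–Rudenko bound for twins in permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukh and Rudenko proved that every permutation of $[n]$, $n\ge 2$, contains two disjoint order-isomorphic subsequences of length at least $\frac18 n^{3/5}$. We give a self-contained proof, with the same constant and for the same $n$, in which one random choice replaces their recursive construction. The same argument gives their theorem on random permutations, with a better constant.

## 1. Introduction

Sequences $(a_1,\dots,a_L)$ and $(b_1,\dots,b_L)$ are *order-isomorphic* if $a_u<a_v\iff b_u<b_v$ for all $u,v$. Two disjoint order-isomorphic subsequences of a permutation are called *twins*, and $L$ is their *length*.

**Theorem 1** (Bukh–Rudenko [3]). *For $n\ge2$, every permutation of $[n]$ contains twins of length at least $\frac18n^{3/5}$.*

**Previous work.** Gawron [7] observed that the Erdős–Szekeres theorem gives twins of length $\Omega(n^{1/2})$. He showed that some permutations have no twins longer than $O(n^{2/3})$, and conjectured that $n^{2/3}$ is the correct order. Dudek, Grytczuk and Ruciński [5] confirmed this for random permutations up to a logarithmic factor, which was removed in [3].

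To my knowledge, the exponent $3/5$ is still the best known for arbitrary permutations, and the only previous proof is that of [3], which was adapted in [6] to more than two subsequences. It quotes a lemma of Beame and Huynh-Ngoc [2, Lemma 5.9]: among any three permutations of $[m]$, two have a common subsequence of length at least $m^{1/3}$. It then strengthens the theorem to a two-parameter statement about "close" twins in permutations of subsets of $[n]$, and proves this by recursion. Each round finds narrow triples in a prefix by averaging, applies the lemma, deletes intervals of values around the twins just found, and counts the entries that remain. The range $n\le56^{5/2}$ is covered separately by the Erdős–Szekeres theorem.

**What is new.** The contribution of this note is the proof in Section 2. We cut the permutation into fixed blocks and partition each block into a few candidate pieces of twins. We then pick one piece from each block at random and discard collisions (Lemma 3).

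This removes the notion of closeness, the strengthened statement, the recursion, the search for narrow triples and the deleted intervals. The reason is that a triple, however wide, has only one minimum, and this minimum lies within at most one triple of each other block. So distances between values never have to be estimated. The proof quotes no outside result, and the only $n$ treated separately are those for which the bound is at most $1$.

**Ideas taken from elsewhere.** Grouping entries into triples by value comes from [3], following Bukh and Zhou [4]. Lemma 2 is a partition form of the Beame–Huynh-Ngoc lemma. We prove it directly, by greedy removal and the labelling idea of Seidenberg [8], which also underlies that lemma. Discarding collisions after a random choice is the standard alteration method [1, Chapter 3].

## 2. Proof of Theorem 1

Let $\pi$ be a permutation of $[n]$. Fix integers $k\ge2$ and $m\ge1$, and put $N=\lfloor n/k\rfloor$. (Theorem 1 uses only $k=3$.)

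Cut the first $kN$ entries of $\pi$ into consecutive *blocks* of $km$ entries, the last block possibly shorter. In each block, let the $k$ smallest entries form a *group*, the next $k$ smallest another group, and so on. This gives $N$ groups in $\lceil N/m\rceil$ blocks.

The *span* of a group $T$ is the interval of values $[\min T,\max T]$. Groups in the same block have disjoint spans. Write $T_i$ for the position in $\pi$ of the $i$-th smallest entry of $T$. A set of groups from one block is a *chain* if there are indices $i\ne j$ such that
$$S_i<T_i\iff S_j<T_j\qquad\text{for all $S,T$ in the set.}$$

**Lemma 2.** *If $k=3$ and $s$ is a real number with $m\le s^3$, then the groups of each block can be partitioned into at most $2s^2$ chains.*

*Proof.* As long as there is a chain of more than $s$ groups, remove it. This happens at most $m/s\le s^2$ times.

List the remaining groups $T$ in increasing order of $T_1$. For $j=2,3$, let $\ell_j(T)$ be the length of the longest subsequence of the list that ends at $T$ and along which the $j$-th positions increase. Such a subsequence is a chain, so $1\le\ell_j(T)\le s$. Hence the label $(\ell_2(T),\ell_3(T))$ takes at most $s^2$ values.

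If $S$ precedes $T$ and $S_j<T_j$, then $\ell_j(S)<\ell_j(T)$. So along the groups with any one label, the second and third positions both decrease. These groups therefore form a chain. ∎

**Lemma 3.** *Let $q\ge1$ be real. If the groups of each block can be partitioned into at most $q$ chains, then $\pi$ contains twins of length at least*
$$\frac Nq\Bigl(1-\frac N{mq}\Bigr).$$

*Proof.* Independently for each block, pick at most one chain of its partition, each chain having probability $1/q$. *Keep* a picked group unless its minimum lies in the span of another picked group. The kept groups have disjoint spans, since if two intervals meet, then one contains the minimum of the other.

A given group $T$ is picked with probability $1/q$. Its minimum lies in the span of no other group of its own block, and of at most one group in each of the fewer than $N/m$ other blocks. Each such group is picked with probability $1/q$, independently of $T$. So $T$ is kept with probability at least $\frac1q\bigl(1-\frac N{mq}\bigr)$. Fix an outcome in which at least $\frac Nq\bigl(1-\frac N{mq}\bigr)$ groups are kept.

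For each picked chain, fix indices $i\ne j$ as in the definition. In each of its kept groups $T$, colour the entry at position $T_i$ red and the entry at position $T_j$ blue. For any two kept groups:

- Their red entries are in the same left-to-right order as their blue entries. Within a block this is the definition of a chain. For different blocks it holds because one block precedes the other.
- Their red entries compare in value as their blue entries do, because the two spans are disjoint.

Hence the red and blue subsequences are twins. ∎

*Proof of Theorem 1.* If $2\le n\le32$, then $\frac18n^{3/5}\le1$, and any two entries are twins of length $1$. For $n>32$ take
$$k=3,\qquad s=n^{1/5},\qquad m=\lfloor s^3\rfloor,\qquad q=2s^2 .$$
Since $m\ge8$, we have $m\ge\frac89(m+1)>\frac89s^3$. Also $\frac5{16}n\le\frac{n-2}3\le N\le\frac n3$. Thus $\frac Nq\ge\frac5{32}s^3$ and $\frac N{mq}\le\frac3{16}$. By Lemmas 2 and 3, there are twins of length at least
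$$\frac5{32}\cdot\frac{13}{16}\,s^3=\frac{65}{512}\,n^{3/5}>\frac18\,n^{3/5}.\qquad ∎$$

## 3. A by-product: random permutations

The second theorem of [3] says that a uniformly random permutation of $[n]$ contains twins of length at least $\frac1{80}n^{2/3}$ with probability tending to $1$. Its proof is a separate argument, using a Poisson process and matchings in a random bipartite graph. The version in [5] uses the Azuma–Hoeffding inequality. Lemma 3 reduces the result to the classical first-moment bound for monotone subsequences.

**Theorem 4.** *With probability tending to $1$, a uniformly random permutation of $[n]$ contains twins of length at least $\bigl(\frac5{36}-o(1)\bigr)n^{2/3}$.*

*Proof.* Take $k=2$, $m=\lfloor n^{2/3}\rfloor$, $q=3n^{1/3}$ and $r=\lceil q\rceil$. List the groups $T$ of each block in increasing order of $T_1$. Call a subsequence of such a list *reversed* if the second positions decrease along it.

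Fix $r$ groups of one block, specified by their ranks in value. The left-to-right order of their $2r$ entries is uniformly random, so these groups form a reversed subsequence with probability $1/r!$. Using $r!\ge(r/e)^r$, the probability that some block has a reversed subsequence of length $r$ is at most
$$n\binom mr\frac1{r!}\le n\Bigl(\frac{e^2m}{r^2}\Bigr)^r\le n\Bigl(\frac e3\Bigr)^{2r}=o(1).$$

Suppose there is none. Label each group by the length of the longest reversed subsequence ending at it. There are at most $r-1<q$ labels. Along the groups of one block with any one label the second positions increase, so these groups form a chain. Now apply Lemma 3, noting that $\frac Nq=\bigl(\frac16-o(1)\bigr)n^{2/3}$ and $\frac N{mq}\to\frac16$. ∎
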